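\documentclass[letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\title{The drift approximation for fully nonlinear parabolic PDEs\\ with oblique boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bn}{\mathbf{n}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\maketitle
\begin{abstract}
Alexander and Kim approximated quasi-linear parabolic PDEs with oblique boundary data by equations in the whole space with a confining drift of strength $N$, with error $O(N^{-1/3})$. They asked whether this holds for general nonlinear operators. We show that the approximation converges for fully nonlinear uniformly parabolic equations, with no convexity assumption, and that the error is $O(N^{-1/6})$. We also show that the exponent $1/6$ cannot be improved in this class, even for Neumann boundary data and zero initial data.
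\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded $C^2$ domain with outer normal $\vec\nu$, and let $u$ solve
$$
\left\{\begin{array}{lll}
u_t-F(D^2u,Du,u,x,t)=0&\hbox{ in }&\Omega\times(0,T];\\
Du\cdot\vec v(x,t)=0&\hbox{ on }&\partial\Omega\times(0,T];\\
u(x,0)=u_0(x)&\hbox{ in }&\bar\Omega.
\end{array}\right.\leqno(P_g)
$$
As in \cite{AK}, we write the oblique field as $\vec v=A\vec\nu$, where the symmetric matrix $A(x,t)$ is smooth with bounded derivatives and $\lambda I\le A\le\Lambda I$. The operator $F$ is continuous and uniformly elliptic:
\begin{equation}\tag{F1}\label{F1}
\lambda\tr P\le F(M+P,p,z,x,t)-F(M,p,z,x,t)\le\Lambda\tr P\quad\hbox{for }P\ge0.
\end{equation}
We will use one of the Lipschitz conditions
\begin{align}
|F(M,p,z,x,t)-F(M,p',z',x',t)|&\le L\big(|p-p'|+|z-z'|+(1+|z|+|p|+|M|)|x-x'|\big),\tag{F2}\label{F2}\\
|F(M,p,z,x,t)-F(M,p',z',x,t)|&\le L\big(|p-p'|+(1+|M|)|z-z'|\big).\tag{F3}\label{F3}
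\end{align}
The second is weaker, and it holds for the quasi-linear operators $\sum q^{ij}(u,x,t)u_{x_ix_j}+b(Du,u,x,t)$ of \cite{AK}.

Fix $d\in C^2(\R^n)$ which is negative in $\Omega$, is positive outside $\bar\Omega$, and equals the signed distance to $\partial\Omega$ where $|d|\le d_0$. We assume that $d\to\infty$ at infinity and that $Dd$ and $D^2d$ are bounded. With $\Phi:=(d^+)^3$, the approximation of Alexander and Kim \cite{AK} is
$$
\left\{\begin{array}{lll}
v_t-F(D^2v,Dv,v,x,t)=0&\hbox{ in }&\Omega\times(0,T];\\
v_t-\nabla\cdot(ADv)-N\nabla\cdot(vAD\Phi)=0&\hbox{ in }&\Omega^c\times(0,T];\\
v(x,0)=e^{-N\Phi(x)}f_0(x)&\hbox{ in }&\R^n.
\end{array}\right.\leqno(P_N)
$$
This is a single equation with a discontinuous operator. Here $f_0$ is any bounded continuous extension of $u_0$, for instance the one used in \cite{AK}. Solutions are understood in the viscosity sense; see Section~\ref{sec:transform}.

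For quasi-linear $F$, the main theorem of \cite{AK} is the estimate $|v-u|\le CN^{-1/3}$. Remark 3 of that paper asks whether the theorem extends to general nonlinear operators. Our answer is that the convergence extends but the rate does not.

\begin{theorem}\label{thm:upper}
Suppose \eqref{F1} holds, and let $u$ and $v$ solve $(P_g)$ and $(P_N)$.
\begin{itemize}
\item[(a)] If \eqref{F2} holds, then $v\to u$ uniformly in $\bar\Omega\times[0,T]$ as $N\to\infty$. If $f_0$ is also Lipschitz, then
$$|v-u|\le CN^{-1/6}\quad\hbox{in }\bar\Omega\times[0,T].$$
\item[(b)] Suppose \eqref{F3} holds, $f_0$ is Lipschitz, and $u\in C^{2,1}(\bar\Omega\times(0,T])$ satisfies
\begin{equation}\label{regular}
|Du|+\sqrt t\,\big(|D^2u|+|u_t|\big)\le C_0.
\end{equation}
Then $|v-u|\le CN^{-1/3}$ in $\bar\Omega\times[0,T]$.
\end{itemize}
The constants depend only on $\lambda,\Lambda,L,T,d,A$, $\sup|F(0,0,0,\cdot,\cdot)|$, $\|f_0\|_{C^{0,1}}$ and, in (b), on $C_0$.
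\end{theorem}

\begin{theorem}\label{thm:lower}
For every $p>1/6$ there are a dimension $n$, a smooth bounded convex domain $\Omega\subset\R^n$, and an operator $F(M,x,t)$ satisfying \eqref{F1} and \eqref{F2}, with the following property. If $A=I$, $\Phi=\operatorname{dist}(\cdot,\Omega)^3$ and $f_0=0$, then for all large $N$ every solution of $(P_N)$ satisfies
$$\sup_{\bar\Omega\times[0,2]}|v-u|\ge N^{-p}.$$
The same bound holds for a time independent operator $F_0(M)+\zeta(x)$ and a stationary solution $u\in C^{1,1/2}(\bar\Omega)$.
\end{theorem}

\medskip

{\bf Remarks}

1. Penalization by a drift goes back to work on reflected diffusions such as \cite{LS}. For nonlinear elliptic equations with a drift in non-divergence form, convergence is proved in \cite{BGJ}. After \cite{AK}, the confinement limit was studied for nonlinear Fokker--Planck equations in \cite{ABC}, and sharp $L^2$ rates for McKean--Vlasov equations were obtained in \cite{SKC}. These two papers rely on the divergence structure. We know of no earlier result on $(P_N)$ for fully nonlinear $F$.

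\medskip

2. Condition \eqref{regular} holds whenever $u\in C^{2,1}(\bar\Omega\times[0,T])$. Thus part (b) recovers the rate of \cite{AK} for classical solutions, and gives that rate for every operator for which such solutions exist. See \cite{Lie,CM} for second derivative estimates when $F$ is quasi-linear or convex. The exponent $1/3$ is already optimal for the heat equation \cite{AK}.

\medskip

3. In Theorem~\ref{thm:lower} the operator is only Lipschitz in $M$, and the dimension and the ellipticity ratio depend on $p$. We do not determine the best exponent when they are fixed.

\bigskip

$\circ$ {\it Heuristics and difficulties}

\medskip

Throughout the paper $\e:=N^{-1/3}$, and $N$ is large. For a flat boundary and $A=I$, a formal integration of the outer equation gives $\partial_{\vec\nu}v\approx c\e(\Delta_{\rm tan}v-v_t)$. This flux is of order $\e$ when $D^2u$ is bounded. For non-convex $F$ there is no such bound, by the examples of Nadirashvili and Vl\u adu\c t \cite{NV,NTV}. Regularizing at a scale $r$ costs $r+\e/r$, which suggests the error $\sqrt\e$.

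It is harder to see that this loss occurs. We need a solution whose Hessian has size about $\e^{-1/2}$ at scale $\e$, on a set which is large enough to influence the solution at scale one. We build it by adding thin bumps, each placed in a region where the previous ones are pluriharmonic. As in \cite{NV,NTV}, a function solves a uniformly elliptic equation once all differences of its Hessians are uniformly indefinite. Large singular sets were recently constructed by Chu \cite{Chu} for $C^{1,1}$ solutions, whereas we need the Hessian to blow up. Our bumps are bent along complex paraboloids. This makes it possible to pass a lower bound on $v-u$ from each scale to the next with almost no loss.

\bigskip

$\circ$ {\it Outline of the paper}

\medskip

Section~\ref{sec:regular} proves Theorem~\ref{thm:upper}(b) with barriers. Section~\ref{sec:general} proves part (a) by doubling the variables. Neither argument switches the operator near $\partial\Omega$, which is the step that restricted \cite{AK} to quasi-linear equations. The singular solution is constructed in Section~\ref{sec:singular}, and Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. The estimate on differences of Hessians is deferred to the Appendix.

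\section{PDEs with regular solutions}\label{sec:regular}

\subsection{The transformed equation}\label{sec:transform}

Following \cite{AK} we write $v=e^{-N\Phi}f$. Then $f=v$ in $\bar\Omega$, and outside $\bar\Omega$
$$
f_t=\cL f:=\nabla\cdot(ADf)-3Nd^2\,ADd\cdot Df .
$$
We say that $v$ solves $(P_N)$ if $f$ is a bounded continuous viscosity solution with $f(\cdot,0)=f_0$. At points of $\partial\Omega$ a test function must satisfy the inequality for at least one of the two operators. The boundary condition in $(P_g)$ is understood as in \cite[Section 7]{CIL}.

Our results apply to every solution, so uniqueness is not needed. Existence under \eqref{F1} and \eqref{F2} is standard. For $(P_g)$ one uses Perron's method, as in \cite{IS}. For $(P_N)$ one solves the Dirichlet problem for $\chi F+(1-\chi)\cL$ in large balls \cite{CKLS}, with cutoffs $\chi\uparrow1_\Omega$, and passes to the limit by the Krylov--Safonov estimate.

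\begin{lemma}\label{lem:basic}
Suppose \eqref{F1} and \eqref{F3} hold.
\begin{itemize}
\item[(a)] $|f|\le C$, with $C$ independent of $N$.
\item[(b)] Let $\varphi\in C^{2,1}$, and let $g(r,t)$ vanish at $r=0$ and be $C^1$ up to $r=0$ from each side. If $g_r(0^-,t)>g_r(0^+,t)$, then $\varphi+g(d,t)$ cannot touch $f$ from above on $\partial\Omega\times(0,T]$. If the opposite inequality holds, it cannot touch $f$ there from below.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\log(1+\Phi)$ has bounded first and second derivatives, and the drift term of $\cL$ is nonpositive on it. Hence $e^{Ct}(1+\|f_0\|_\infty+\eta\log(1+\Phi))$ is a strict supersolution for $0<\eta\le1$. It tends to infinity with $|x|$, so it stays above $f$. Letting $\eta\to0$ and arguing in the same way for $-f$ gives (a).

For (b), fix $c$ strictly between the two slopes. For every $R$ we have $g(d,t)\le cd-Rd^2$ near the contact point. When $R$ is large, the test function $\varphi+cd-Rd^2$ violates the inequality for both operators. The other case is symmetric.
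\end{proof}

Let $\omega(r):=r/(1+r)$ and $\bar d:=d/\e$, and define
$$
\Xi:=d\quad\hbox{in }\bar\Omega,\qquad \Xi:=\tfrac\e4\big(\bar d+\omega(\bar d)\big)\quad\hbox{in }\Omega^c.
$$
The slope of $\Xi$ drops from $1$ to $1/2$ across $\partial\Omega$, and $d/4\le\Xi\le d/2$ outside. With $a:=ADd\cdot Dd$ we have
\begin{equation}\label{Xi}
\cL\Xi=\frac a{4\e}\Big(\omega''-3\bar d^2(1+\omega')\Big)+O(1)\le-\frac{c_0}\e(1+\bar d^2)\quad\hbox{for }0<d\le d_0.
\end{equation}

\subsection{The proof of Theorem~\ref{thm:upper}(b)}

We bound $f-u$ from above in $\{d\le d_0\}$; the lower bound is symmetric. Extend $u$ by a linear extension operator which is bounded on $C^0$, $C^1$ and $C^2$. Then \eqref{regular} persists, and the boundary condition gives $|ADd\cdot Du|\le Cd\,t^{-1/2}$ outside $\Omega$. Thus $|u_t-\cL u|\le C(1+\bar d^3)t^{-1/2}$ there.

\subsubsection*{The initial layer}

Let $t_1:=\e^2/c_0$, and let $f_0^\e$ be the mollification of $f_0$ at scale $\e$. Consider
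$$W_0:=f_0^\e+K_1\big(d+\sqrt{d^2+\e^2}\big)+K_2(\e+t/\e).$$
For large $K_1$ we have $ADd\cdot DW_0\ge0$ outside $\Omega$ and $W_0>f$ on $\{d=d_0\}$. Since $|D^2W_0|\le C/\e$, for large $K_2$ the function $W_0$ is a strict supersolution for $t\le t_1$ and starts above $f_0$. As $|u-u_0|\le C\sqrt t$ in $\bar\Omega$, we get $f\le u+C(\e+d^+)$ for $t\le t_1$.

\subsubsection*{The full supersolution}

Let $g(r):=\int_{-\infty}^re^{-c\tau^2}d\tau$, where $1/c=4\Lambda\sup|Dd|^2$. Define $Z:=\e g(d/\sqrt t)$ in $\bar\Omega$ and $Z:=\e g(0)+\e t^{-1/2}\Xi$ outside. For $t\ge t_1$ set, with new constants,
$$W:=u+K_1t^{-1/2}(d^+)^2+K_2Z+K_3\e e^{K_3\sqrt t}.$$
Outside $\bar\Omega$, \eqref{Xi} and $t\ge t_1$ give
$$
\sqrt t\,(W_t-\cL W)\ge-C(1+\bar d^3)+K_1\big(6\lambda\bar d^3-C(1+\bar d^2)\big)+\tfrac12K_2c_0(1+\bar d^2).
$$
This is positive if we choose first $K_1$ and then $K_2$ large. In $\Omega$, the choice of $c$ makes $Z_t$ dominate $\Lambda\e g''|Dd|^2/t$. So \eqref{F1}, \eqref{F3} and \eqref{regular} yield
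$$
\sqrt t\,\big(W_t-F(D^2W,DW,W,x,t)\big)\ge\e\Big[\big(\tfrac12K_3^2-CK_3\big)e^{K_3\sqrt t}-CK_2\Big]>0
$$
for large $K_3$. Large constants also give $W>f$ at $d=d_0$ and at $t=t_1$. Contact on $\partial\Omega$ is excluded by Lemma~\ref{lem:basic}(b). Hence $f\le W$, and $W\le u+C\e$ in $\bar\Omega$. \hfill$\Box$

\section{General fully nonlinear PDEs}\label{sec:general}

We now prove Theorem~\ref{thm:upper}(a). We start from a test function of the type used for oblique problems in \cite{IS,JG}, and add two terms which account for points outside $\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
1. Choose a smooth $\kappa(x,t)$ with $1\le\kappa a\le3/2$ near $\partial\Omega$. For $y\in\bar\Omega$ and $z:=x-y$ with $|z|\le r_0$, let
$$
\psi:=A(x,t)^{-1}z\cdot z+\kappa(x,t)\Big[\big((d(x)+d(y))^+\big)^2-\big(d(x)^+\big)^2\Big].
$$
The bracket vanishes for $x\in\Omega$. Otherwise it is nonpositive, and it is at least
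$$-2d(x)|d(y)|\ge-\tfrac12(d(x)-d(y))^2\ge-\tfrac a2A^{-1}z\cdot z-C|z|^3.$$
Thus $\psi$ is $C^{1,1}$ and comparable to $|z|^2$ if $r_0$ is small. For $y\in\partial\Omega$ and for $x\notin\Omega$, respectively,
\begin{align*}
(ADd)(y)\cdot D_y\psi&\ge-2d(x)+2d(x)^+-C|z|^2\ge-C|z|^2,\\
(ADd)(x)\cdot D_x\psi&\ge2(d(x)+|d(y)|)-3\min(d(x),|d(y)|)-C|z|^2\ge-C|z|^2.
\end{align*}
Hence, for large $K_0$, both directional derivatives of $\Psi_0:=e^{K_0(d(x)+d(y))}\psi$ are nonnegative. Set
$$
\Psi:=\Psi_0+K_1\e\Big(\Xi(x)+d(y)+1+2\max_{\bar\Omega}|d|\Big),
$$
where $K_1\ge1$ and $K_1\e\le1$. Then $\Psi\ge c(|z|^2+K_1\e)$ and $|\Psi_t|\le C\Psi$. Let $m$ be the supremum of $(f_0(x)-u_0(y)-c|z|^2/\sqrt\e)^+$. It tends to zero with $\e$, and $m\le C\sqrt\e$ if $f_0$ is Lipschitz. We claim that for large $K_1$ and $K_2$,
\begin{equation}\label{doubling}
f(x,t)-u(y,t)\le e^{K_2t}\big(\Psi/\sqrt\e+m\big).
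\end{equation}
Taking $x=y$, and then replacing $(f,u)$ by $(-f,-u)$, proves the theorem.

\medskip

2. If \eqref{doubling} fails, then for small $\eta>0$ the function $e^{-K_2t}(f(x,t)-u(y,t))-\Psi/\sqrt\e-m-\eta/(T-t)$ has a positive maximum. It is attained with $0<t<T$, and $|z|<r_0$ by Lemma~\ref{lem:basic}(a). Write $\vartheta:=e^{K_2t}/\sqrt\e$, so that $f-u\ge\vartheta\Psi$ at this point. If $y\in\partial\Omega$, then $\vec v\cdot D_y\Psi>0$. So the boundary alternative for $u$ fails for all gradients near $q:=-\vartheta D_y\Psi$, and the equation applies. The theorem on sums \cite[Theorem 8.3]{CIL}, applied as described below, gives a limiting superjet $(b_1,p,X)$ of $f$ and a limiting subjet $(b_2,q,Y)$ of $u$ with
\begin{equation}\label{time}
b_1-b_2\ge(K_2-C)(f-u)>0,\qquad b_2\ge F(Y,q,u,y,t).
\end{equation}

\medskip

3. Suppose $x\notin\bar\Omega$. We replace $\Psi_0$ by a paraboloid of bounded opening which touches it from above, and we group the term containing $\Xi$ with $f$. Then $|q|+|Y|\le C\vartheta$ and $X\le C\vartheta I+\vartheta K_1\e D^2\Xi$. The drift has the good sign on $\Psi_0$ by step 1, so \eqref{Xi} gives
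$$b_1\le(C-c_0K_1)\vartheta,\qquad b_2\ge-C\vartheta.$$
This contradicts \eqref{time} for large $K_1$. If $x\in\partial\Omega$, we also replace $\Xi$ by $\frac34d-Rd^2$. Then $b_1\to-\infty$ as $R\to\infty$, whichever operator applies, while still $b_2\ge-C\vartheta$.

\medskip

4. Hence $x\in\Omega$, and $\Psi$ is $C^2$ near the maximum. Differentiating $\Psi$, we obtain $|p-q|+|z||q|\le C\vartheta\Psi$, $|X|+|Y|\le C\vartheta$, and
$$
X'\xi\cdot\xi-Y'\xi'\cdot\xi'\le C\vartheta|\xi-\xi'|^2,\quad\hbox{where }X':=X-C\vartheta\Psi I,\quad Y':=Y+C\vartheta\Psi I.
$$
In particular $P:=Y'-X'\ge0$. As in \cite{IL}, taking $|\xi'|=1$ and $|\xi-\xi'|=r$ gives $2r|X'|\le|P|+C\vartheta r^2$ for all $r>0$. Thus $|X'|^2\le C\vartheta|P|$. By \eqref{F1} and \eqref{F2},
$$
b_1-b_2\le-\lambda|P|+C|z|\big(1+\sqrt{\vartheta|P|}\big)+C\vartheta\Psi+L(f-u)\le C(f-u).
$$
Here we used $|z|\le\vartheta(|z|^2+\e)$. This contradicts \eqref{time} for large $K_2$.
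\end{proof}

\section{A singular solution}\label{sec:singular}

The construction has two parameters: a large integer $K$, and a number $w>0$ which is small depending on $K$. We set
$$\delta:=50/K,\qquad\gamma:=w^{-1+\delta},\qquad\theta:=w^{1/(10K)}.$$
Constants in $\lesssim$ and $O(\cdot)$ may depend on $K$, and those in $\lesssim_w$ on $K$ and $w$. In exponents of $w$, and in $O(1/K)$ and $O(K^{-1/2})$, the constants are absolute. We identify $\C^m$ with $\R^{2m}$ and write $\Box_r:=[-r,r]^{2m}$. On $\C^m$ the dot denotes the complex bilinear product. We will often use that the real part of a complex quadratic form changes sign when its argument is multiplied by $\sqrt{-1}$.

\subsection{The profiles}

Let $k:=K^5$, and split $\C^m$ into coordinate subspaces:
$$
\C^m=V\oplus X,\qquad V=\bigoplus_{i=1}^K(Y_i\oplus Z_i),\qquad X=\bigoplus_{i=1}^{K-1}X_i,
$$
where $\dim Y_i=\dim Z_i=k$ and $\dim X_i=i(2K-1)k$. Put $X_0:=\{0\}$ and $m':=1000Km$. Since $m\le K^3k$, we have $\binom{k-1}2\ge m+m'$. A bump of type $i$ will be bent along $Y_i$ into $X$, and its Hessian on $Z_i$ will record the position.

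For $i<K$ let $H_i:=(X_i\oplus Y_i)^\perp$. Let $\Pi_i$ be zero on $Y_i$, and on $Y_i^\perp$ an involutive permutation of coordinates which exchanges $X_i$ with $(V\ominus Y_i)\oplus X_{i-1}$ and fixes the rest. Then $\Pi_iH_i=X\ominus X_{i-1}$.

Let $y_1,\dots,y_k$ be the coordinates of $\xi$ in $Y_i$. Let $\mathsf m_i(\xi)\in H_i$ have as its components distinct monomials $y_ay_b$ with $a\ne b$, including all $y_ay_{a+1}$ (indices mod $k$). Choose $E_i\xi\in H_i$, linear in $y$, with $E_i\xi\cdot\mathsf m_i(\xi)=\sum y_a^2y_{a+1}$. Define a quadratic map $q_i$ and a symmetric bilinear form $B_i$ by
$$q_i:=\Pi_i\mathsf m_i,\qquad B_i(\xi,\xi):=(\xi+2E_i\xi)\cdot\Pi_i\xi,$$
and put $q_K:=0$, $B_K:=0$. Thus $q_i$ depends only on $\xi_{Y_i}$ and takes values in $X\ominus X_{i-1}$, and $B_i$ vanishes on each $Z_l\times Z_l$. The map $\Gamma_i(\xi):=\xi+\gamma q_i(\xi)$ has inverse $\xi-\gamma q_i(\xi)$.

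For $i<K$, the cubic $\mathsf c_i(\xi):=B_i(\xi,q_i(\xi))=\xi\cdot\mathsf m_i(\xi)+\sum y_a^2y_{a+1}$ satisfies
\begin{equation}\label{cubic}
\big|D^2\mathsf c_i(\xi)|_{Y_i}\big|\gtrsim|\xi_{X_i^\perp}|.
\end{equation}
Indeed, the diagonal entries determine $y$, and the other entries then determine $\xi_{H_i}$.

Single out one coordinate $\xi_*$ of $Z_i$, and let $Z_i'$ be the span of the others. For a {\it label} $\mu\in\C^{m'}$ with $|\mu|\le1$, let
$$
p_i(\xi,\mu):=\tfrac12B_i(\xi,\xi)+\sum_{a\in Z_i'}\xi_a^3+\sum_{a\notin Z_i'}\xi_a\mathsf z_a(\xi)+\sum_a\mu_a\mathsf z_a'(\xi),
$$
where the $\mathsf z_a,\mathsf z_a'$ are distinct square-free quadratic monomials on $Z_i'$. Take $\chi\in C_c^\infty(B_{1/100})$ with $\chi=1$ on $B_{1/200}$. Let $R$ multiply $\xi_*$ by $1/c_2$ and the other coordinates by $2$. The profile of type $i$ is
$$
G_i(\xi,\mu):=\chi(\xi)\re p_i(\xi,\mu)+\frac{c_1}{c_2}\chi(R\xi)\re\xi_*^2 .
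$$
We choose $c_1$, then $c_2$, and then a radius $\rho$, all small depending only on $K$. In particular both cutoffs equal one on $B_{2\rho}$, so $G_i$ is pluriharmonic there.

\begin{lemma}\label{lem:profile}
If $|\xi|\le\rho$, $\xi'\in\C^m$ and $|\mu|,|\mu'|\le1$, there are unit vectors $\eta_\pm\in Z_i$ with
$$\pm\big[D^2G_i(\xi,\mu)-D^2G_i(\xi',\mu')\big](\eta_\pm,\eta_\pm)\gtrsim\min(1,|\xi-\xi'|+|\mu-\mu'|).$$
\end{lemma}

\begin{proof}
If $|\xi'|\le1/200$, restrict to $Z_i'$. Every coordinate of $\xi$ and $\mu$ appears as a separate entry of the complex Hessian of $p_i$ on $Z_i'$. The Hessian of the second term of $G_i$ on $Z_i'$ has Lipschitz constant $O(c_1)$, uniformly in $c_2$. So the claim holds for small $c_1$. If $|\xi'|>1/200$, the second term vanishes near $\xi'$. On the $\xi_*$-axis the difference is then $2c_1c_2^{-1}\re\eta^2+O(1)$, and we take $c_2$ small.
\end{proof}

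\subsection{The tree of boxes}

Level $j\ge0$ has {\it type} $i\in\{1,\dots,K\}$, where $i\equiv j$ mod $K$. Type $K+1$ means type $1$. For $i<K$ let $S_i$ be the diagonal matrix
$$
S_i:=\left\{\begin{array}{ll}
w&\hbox{ on }X_i\oplus Y_i\oplus Y_{i+1}\oplus Z_i,\\
w^{2+\delta}&\hbox{ on }Z_K,\\
w^2&\hbox{ on the other coordinates.}\end{array}\right.
$$
Define $\beta$ and $S_K$ by $\beta K=(K-1)(2+\delta)+1$ and $S_1\cdots S_K=w^{\beta K}I$. Then $S_K=w$ on $Z_K$, and its other entries lie in $[w^{53},w^{51}]$. Lengths and amplitudes are given by $L_0:=I$, $a_0:=1$ and
$$
L_{j+1}:=L_jS_i,\qquad a_{j+1}:=w^{3+3\delta}a_j\ \hbox{ if }i<K,\qquad a_{j+1}:=w^{60}a_j\ \hbox{ if }i=K.
$$
Let $r_j:=w^{\beta j}$, define $\alpha$ by $a_K=r_K^{1+\alpha}$, and put $\kappa_j:=r_j^{\alpha-1}$. Then
$$2<\beta\le2+O(1/K),\qquad\tfrac12<\alpha\le\tfrac12+O(1/K).$$
It follows that the entries of $L_j$ are $w^{O(1)}r_j$, that $a_j=w^{O(1)}r_j^{1+\alpha}$, and that $\kappa_j\le w^{1/2}\kappa_{j+1}$.

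A {\it box} $Q$ of level $j$ and type $i$ consists of a label $\mu_Q$ and a chart $\Theta_Q=x_Q+T_Q\Gamma_i$, with $T_Q$ complex linear. Its {\it core}, {\it support} and {\it cell} are the images of $B_\rho$, $\bar B_{1/100}$ and $\Box_{1/2}$. We also write $Q^\circ:=\Theta_Q(\Box_{2/3})$ and $Q^*:=\Theta_Q(\Box_{3/4})$. There is one box of level $0$, with the identity chart and label $0$.

Given $Q$ and a {\it digit} $\bn\in\mathbb Z^{2m}$, let $y_0:=(S_i\bn)_{Y_i}$ and $z=z(\xi):=S_i(\bn+\Gamma_{i+1}(\xi))$. Define a chart of level $j+1$ by
\begin{equation}\label{transition}
\Theta_Q^{-1}\Theta_{Q'}(\xi):=\left\{\begin{array}{ll}z-\gamma q_i(z-y_0)&\hbox{ if }i<K,\\ T_Q^{-1}L_jz&\hbox{ if }i=K.\end{array}\right.
\end{equation}
For $i<K$, the map $z\mapsto\Gamma_i(z-\gamma q_i(z-y_0))$ is the first order Taylor polynomial of $\Gamma_i$ at $y_0$. So $\Theta_{Q'}$ has the required form, with $T_{Q'}=T_Q(I+\gamma Dq_i(y_0))S_i$. For $i=K$ we have $T_{Q'}=L_{j+1}$.

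By induction $T_Q=L_j(I+\Sigma_Q)$, where $\Sigma_Q$ maps $\bigoplus Y_l$ into $X$ and vanishes on the other coordinates. Each step with $i<K$ adds to $\Sigma_Q$ a term of size $O(\gamma/w)$, which later steps do not increase, and the step $i=K$ resets it to zero. Thus $|\Sigma_Q|\lesssim w^{-2}$. Since $S_i\le w^2$ on the range of $q_{i+1}$, the derivative $\mathcal D$ of the map \eqref{transition} satisfies on $\Box_1$
\begin{equation}\label{frames}
|\mathcal D|\lesssim w,\qquad|\mathcal D^{-1}|\lesssim w^{-2-\delta}\ \hbox{ if }i<K,\qquad|\mathcal D^{-1}|\lesssim w^{-56}\ \hbox{ if }i=K.
\end{equation}

The $V$-component of \eqref{transition} is $S_i(\bn+\xi)_V$. Its $X$-component is $S_i(\bn+\xi)_X$ plus a function of $\bn_V$ and $\xi_V$. Hence the cells of the charts $Q'$ tile $\C^m$, and $Q'^*$ does not meet the support belonging to any other digit.

The {\it children} of $Q$ are those $Q'$ with $\Theta_{Q'}(0)\in\Theta_Q(B_{\rho/2})$. By \eqref{frames}, the sets $\Theta_{Q'}(\Box_1)$ lie in the core of $Q$, and the cells of the children cover $\Theta_Q(B_{\rho/4})$.

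The digits of children satisfy $|\bn|\le w^{-60}$, so there are at most $w^{-130m}$ of them. As $\theta^{-2m'}=w^{-200m}$, we can assign to them $4\theta$-separated points $\iota(\bn)\in B_{1/2}\subset\C^{m'}$. We set $\mu_{Q'}:=\theta\mu_Q+\iota(\bn)$. If the digits leading to two boxes $P,P'$ of level $j$ last differ at level $l_0$, then
\begin{equation}\label{labels}
|\mu_P-\mu_{P'}|\ge\theta^{j-l_0+1}.
\end{equation}

Finally, define
$$
U_j:=\sum_{Q\hbox{\scriptsize\ of level }j}a_jG_i(\Theta_Q^{-1}(\cdot),\mu_Q),\qquad U:=\sum_{j\ge0}U_j .
$$
The terms of $U_j$ have disjoint supports, and
\begin{equation}\label{crude}
|D^lU_j|\le w^{-O(1)}r_j^{1+\alpha-l}\quad\hbox{for }0\le l\le3.
\end{equation}
The same bounds hold after one differentiation in the label. In particular $U\in C^{1,\alpha}$.

\subsection{The operator}

For $|\xi^0|\le1/100$ let $\mathcal N(\xi):=\sum(\xi_a-\xi^0_a)^{2l}$, summed over the real coordinates. For large $l$ we have $\max_{\Box_{2/3}}\mathcal N<\min_{\partial\Box_{3/4}}\mathcal N$, and $\xi^0$ is the only critical point. Taking $\xi^0=0$ and an affine function of $e^{-C\mathcal N}$, we fix a smooth $\phi$, depending only on $K$, with
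$$
\phi\le-1\hbox{ on }\partial\Box_{3/4},\qquad\phi\ge3\hbox{ on }\Box_{2/3},\qquad\Delta\phi\ge1\hbox{ on }\Box_{3/4}\setminus B_{\rho/4}.
$$
For $Q$ of level $j$ write $\phi_Q:=a_j\phi\circ\Theta_Q^{-1}$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:cone}
Let $\tilde U=U_0+\dots+U_{J-1}+cU_J$ with $0\le c\le1$. Let $x,y\in B_\rho$ and $M:=D^2\tilde U(x)-D^2\tilde U(y)$. The following hold uniformly in $J$ and $c$.
\begin{itemize}
\item[(a)] $\lambda_{\max}(M)\gtrsim_w|M|$.
\item[(b)] If $y$ is in a support of level $l\le J$ and $x$ is in no cell of level $l$, then $|M|\gtrsim_w\kappa_l$.
\item[(c)] Let $Q$ have level $l$, $1\le l<J$, and let $x\in Q^*$ be in no cell of a child of $Q$. Then for $0<\sigma\le\sigma_0(K,w)$,
$$\lambda_{\max}\big(M+\sigma D^2\phi_Q(x)\big)\gtrsim_w|M|+\sigma\kappa_l.$$
\end{itemize}
\end{lemma}

Let $\cP^+(M):=\Lambda_1\tr M^+-\tr M^-$ and $\cP^-(M):=-\cP^+(-M)$. We fix $\Lambda_1(K,w)$ so large that $\cP^+(M)\ge|M|$ in (a) and $\cP^+(M+\sigma D^2\phi_Q)\ge\sigma\kappa_l$ in (c).

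Let $\chi_j(t)$ increase smoothly from $0$ to $1$ on $[1-2^{-j},1-2^{-j-1}]$, with $|\chi_j'|\le C2^j$. Define
$$
u(x,t):=\sum_j\chi_j(t)U_j(x),\qquad F'(M,t):=\inf_{y\in B_\rho}\cP^+\big(M-D^2u(y,t)\big)\quad\hbox{for }t<1.
$$
Then $u(\cdot,0)=0$, and $u=U$ for $t\ge1$. The operator $F'$ has ellipticity constants $1$ and $\Lambda_1$. For $x\in B_\rho$ and $t<1$,
\begin{equation}\label{Fprime}
F'(D^2u(x,t),t)=0,\qquad F'(D^2u(x,t)+H,t)\ge\cP^-(H).
\end{equation}

Fix $x_0\in B_\rho$ outside the cells of level $1$, and let $M_0:=D^2U_0(x_0)$. For $1/2\le t<1$ we have
$$\cP^+(M-D^2u(y,t))\ge|M_0-D^2u(y,t)|+\cP^-(M-M_0).$$
By (b), when $M$ stays in a bounded set, the infimum involves only points outside the supports of some fixed level. Hence $F'(M,t)$ is independent of $t$ near $1$, locally uniformly in $M$. We call this value $F'(M)$ and use it for $t\ge1$. In the situation of (c),
\begin{equation}\label{horizontal}
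F'\big(D^2U(x)+\sigma D^2\phi_Q(x)\big)\ge\sigma\kappa_l.
\end{equation}

From now on $n=2m+1$, and points of $\R^n$ are written $(x,s)$ with $x\in\C^m$. Let $\Omega$ be smooth, bounded and convex, with $\Omega\cap\{|x|<1\}=B_1\times(0,1)$. Let $\pi(r):=\max(r,\Lambda_2r)$, where $\Lambda_2\ge1$ will be chosen last. Writing $M'$ for the $x$-block of $M$, we define
$$
F:=\pi(F'(M',t))+\pi(M_{nn})+\zeta(x,t),\qquad\zeta:=u_t-\pi(F'(D^2u,t)).
$$
The last term is taken to be zero in $B_\rho$, in agreement with \eqref{Fprime}. Since $u=\chi_0U_0$ outside $B_{3\rho/4}$ and $\sum2^jr_j^\alpha<\infty$, the function $\zeta$ is continuous, and Lipschitz in $x$. Thus $F$ satisfies \eqref{F1} and \eqref{F2}.

The function $u$, viewed as independent of $s$, is $C^1$ and has zero normal derivative on $\partial\Omega$. If we freeze the time at $1-2^{-j}$, it becomes a classical solution for the correspondingly frozen $F'$. Letting $j\to\infty$, stability shows that $u$ solves $(P_g)$ with $u_0=0$.

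For $t\ge1$ and $x\in B_\rho$ the operator is $F_0(M):=\pi(F'(M'))+\pi(M_{nn})$. By \eqref{Fprime} and stability, for smooth $\varphi(x)$ and $g(s)$,
\begin{equation}\label{vertical}
F_0\big(D^2(U+\varphi+g)\big)\ge\pi(\cP^-(D^2\varphi))+\pi(g'')\quad\hbox{in the viscosity sense.}
\end{equation}

\section{Optimality of the exponent}\label{sec:lower}

\subsection{A corrected barrier}

The function $\phi_Q$ is not close enough to an affine function on the children of $Q$, because the chart is bent. We show that, after a correction in the spirit of the perturbed test function method \cite{Ev}, the difference amounts to a translation of $U$. Call a level {\it good} if its type satisfies $\sqrt K<i<K$. We decrease $\sigma_0(K,w)$ as needed.

\begin{lemma}\label{lem:translate}
Let $Q$ have good level $j$, let $0<\sigma\le\sigma_0$, and put $b:=\sigma a_j$. There is a smooth $\varphi$ on $Q^*$, equal to $\sigma\phi_Q$ off the supports of the children, with $|\varphi-\sigma\phi_Q|\lesssim wb$, $|D^2\varphi|\lesssim_wb/r_j^2$, and the following property. For each child $Q'$ there is a vector $h$ with $|h|\lesssim_wr_j$ such that
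$$U+\varphi=U(\cdot+\sigma h)+\hbox{\rm affine}+O(w^{2-2\delta}b)\quad\hbox{on }\Theta_{Q'}(\Box_1).$$
\end{lemma}

\begin{proof}
1. For $\xi\in B_\rho$, $e\in H_i$ and $e'\in\Pi_iH_i$ we have $D^2G_i(\xi,\mu_Q)(e,e')=\re(e\cdot\Pi_ie')+O(\rho|e||e'|)$. This pairing is nondegenerate. So there is a smooth field $e(\xi)\in H_i$, with bounds independent of $w$, such that
\begin{equation}\label{field}
D^2G_i(\xi,\mu_Q)(e(\xi),e')=\partial_{e'}\phi(\xi)\quad\hbox{for all }e'\in\Pi_iH_i.
\end{equation}
With $\xi=\Theta_Q^{-1}(x)$, define $\varphi:=\sigma\big(\phi_Q+\partial_{T_Qe(\xi)}U_{j+1}\big)$.

At a point of a box $P$ of level $l$, let $|\tau|_l:=|D\Theta_P^{-1}\tau|$. For $e\in H_i$ we have $D\Theta_Q^{-1}T_Qe=e$. So \eqref{frames} and the definition of the amplitudes give
\begin{equation}\label{deeper}
|\partial_{T_Qe}U_{j+l}|\lesssim w^la_j|e|\quad\hbox{in }Q^*,\hbox{ for all }l\ge1.
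\end{equation}
The bounds on $\varphi$ follow from this and \eqref{crude}.

\medskip

2. Let $x_0=\Theta_Q(\xi_0)$ be the center of $Q'$, and put $h:=T_Qe(\xi_0)$. On $\Theta_{Q'}(\Box_1)$ we have $|\xi-\xi_0|\lesssim w$. We use Taylor's formula for the levels up to $j+1$, with error $\lesssim_w\sigma^2a_j$, and \eqref{deeper} for the others. For small $\sigma_0$ this gives
$$
\frac{U+\varphi-U(\cdot+\sigma h)}\sigma=(\phi_Q-\partial_hU_j)+\partial_{T_Q(e(\xi)-e(\xi_0))}U_{j+1}-\sum_{l<j}\partial_hU_l+O(w^2a_j).
$$
The second term is $O(w^2a_j)$ by \eqref{deeper}. The first is $a_j\tilde\phi(\xi)$, where $\tilde\phi:=\phi-\partial_{e(\xi_0)}G_i$. By \eqref{field}, $D\tilde\phi(\xi_0)$ annihilates the range of $q_i$, and modulo this range $\xi$ is affine in $x$. So the first term is affine up to $O(w^2a_j)$.

\medskip

3. It remains to bound $D^3U_l(h,\tau,\tau)$ for $l<j$ and $\tau:=x-x_0$, along the segment from $x_0$ to $x$. By \eqref{crude} it is at most $w^{2(j-l)-O(1)}a_j$. Hence the levels with $j-l>\sqrt K$ contribute $O(w^2a_j)$.

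Let $j-l\le\sqrt K$, and let $i'$ be the type of $l$. Since $j$ is good, $1\le i'<i<K$. The variable $z$ in \eqref{transition} is affine in $x$ and varies by $O(w)$ along the segment. So the segment lies in the core of $Q$, and $|\tau|_j\lesssim w$ on it. By \eqref{frames}, $|h|_l\lesssim w^{j-l}$ and $|\tau|_l\lesssim w^{j-l+1}$. In the chart of level $l$, the component of $\tau$ in $Y_{i'}\oplus Z_{i'}$ is $O(w^{1+2(j-l)})$, by the definition of $S_{i'},\dots,S_i$.

Every term of $D^3U_l$ contains either $D^3p_{i'}$ or $\gamma D^2q_{i'}$. In both cases at least two of the three vectors enter through their components in $Y_{i'}\oplus Z_{i'}$, and one of those two is $\tau$. Therefore
$$|D^3U_l(h,\tau,\tau)|\lesssim\gamma w^{4(j-l)+2}a_l=w^{1+\delta+(1-3\delta)(j-l)}a_j\le w^{2-2\delta}a_j.\qedhere$$
\end{proof}

\subsection{Growth from one scale to the next}

Below the face $\{s=0\}$ we have $\cL=\Delta+3Ns^2\partial_s$. For $s\le0$ the function $\omega_\e(s):=\e^2\omega(-s/\e)$ satisfies
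$$0\le\omega_\e\le\e^2,\qquad\omega_\e'(0)=-\e,\qquad-5\le\cL\omega_\e\le-\tfrac12.$$

We work in columns $\bar D\times(-\infty,r]$ with $D\subset B_\rho$. Call $\psi=\varphi(x)+g(s)$ {\it strict} at a point in each of the following cases:
\begin{itemize}
\item $s>0$, and $F_0(D^2\psi)\ge c>0$ nearby in the viscosity sense;
\item $s<0$, $\psi$ is smooth nearby, and $\cL\psi>0$;
\item $s=0$, $\varphi$ is smooth nearby, $g$ is piecewise smooth, and $g'(0^+)>g'(0^-)$.
\end{itemize}
Call a bounded continuous $f$ {\it admissible} if $F_0(D^2f)\le0$ for $s>0$ and $\cL f\le0$ for $s<0$ in the viscosity sense, and no strict function touches it from below at $s=0$. This class is invariant under translations in $x$ and under adding affine functions of $x$. A strict function cannot touch an admissible one from below at any interior point. For $s>0$ this follows from the comparison principle \cite[Theorem 5.3]{CC}.

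We use this as follows. Suppose $\psi$ is bounded and continuous, and is strict outside a closed set $\mathcal K$. Then the infimum of $f-\psi$ over the column equals its infimum over $\mathcal K$, the top and the sides. To see this, add $\eta\min(s,0)$ to $\psi$, which preserves strictness and makes the infimum attained, and let $\eta\to0$. The same holds for a maximum of strict functions.

Let $\sigma_1(K,w)>0$ be small, and let $J$ be the largest integer with $\e\le\sigma_1r_J$. Put $b_J:=c_*\e r_J^\alpha$, where $c_*(K,w)$ is fixed in step 2 below and does not depend on $\sigma_1$. For $j<J$ let
$$b_j:=w^{-2+3\delta}b_{j+1}\ \hbox{ if $j$ is good},\qquad b_j:=b_{j+1}\ \hbox{ otherwise}.$$
Counting the good levels in a period, we find $\alpha'\in(\alpha,1)$ with $\alpha'=1-O(K^{-1/2})$ such that
\begin{equation}\label{bj}
b_j\approx_w\e r_J^\alpha(r_j/r_J)^{\alpha'}.\qquad\hbox{In particular}\quad\e\kappa_jr_j\lesssim_wb_j\lesssim_w\sigma_1a_j.
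\end{equation}
Let $M_1:=\max_{\Box_{3/4}}\phi+8$ and $s_0:=1/(2M_1)$.

\begin{lemma}\label{lem:growth}
If $\sigma_1$ is small and then $\Lambda_2$ is large, both independently of $N$, the following holds. Let $Q$ have level $j$, $1\le j\le J$. If $f$ is admissible and $f\ge U$ in $Q^*\times(-\infty,r_j]$, then
$$f\ge U+b_j\quad\hbox{in }Q^\circ\times(-\infty,s_0r_j].$$
\end{lemma}

\begin{proof}
We argue by downward induction on $j$, and write $r=r_j$, $\kappa=\kappa_j$. Steps 1 and 2 treat $j=J$.

\medskip

1. Up to translation and scaling, the terms of the functions $U_j$ form a compact family of nonzero, compactly supported smooth functions. Each is harmonic near its core, so its Laplacian is positive somewhere outside the core. The earlier levels are harmonic in $Q^*$, and the later ones are supported in the core. Hence there are $c=c(K,w)$ and a ball $B_{2cr}(x^0)$ in the support of $Q$ on which $U$ is smooth and $\Delta U\ge c\kappa$.

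Put $b':=c\kappa\e r/100$, and in the column over this ball let
$$
\psi:=U+b'\Big(3-\frac{|x-x^0|^2}{c^2r^2}\Big)+\left\{\begin{array}{ll}4b'(s^2/r^2-2s/r)&\hbox{ if }s\ge0,\\ c\kappa\omega_\e(s)/10&\hbox{ if }s\le0.\end{array}\right.
$$
This is strict for $s>0$ by \eqref{vertical}, if $\Lambda_2$ is large. It is strict at $s=0$ since $8b'/r<c\kappa\e/10$. For $s<0$ we have $\cL\psi\ge c\kappa/2-C(K,w)\sigma_1\kappa>0$. Also $\psi\le U$ on the top and the sides. Thus $f\ge\psi$, and so
$$f\ge U+b'\quad\hbox{in }\bar B_{cr}(x^0)\times(-\infty,r/8].$$

\medskip

2. We now spread this bound over $Q^\circ$. Take $\mathcal N$ centered at $\Theta_Q^{-1}(x^0)$. An affine function of $\exp(-C\mathcal N\circ\Theta_Q^{-1})$, with $C=C(K,w)$ large, gives $\varphi\le b'/2$ with $|D^2\varphi|\lesssim_wb'/r^2$ and
$$
\varphi\le-c'b'\hbox{ on }\partial Q^*,\qquad\varphi\ge c'b'\hbox{ on }Q^\circ,\qquad\cP^-(D^2\varphi)\ge c'b'/r^2\hbox{ in }Q^*\setminus B_{cr}(x^0),
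$$
where $c'=c'(K,w)>0$. Let $U^\e$ be the mollification of $U$ at scale $\e$. With $\bar\kappa:=C(K,w)\e^{\alpha-1}$ we have
$$|U-U^\e|\le\bar\kappa\e^2,\qquad|\Delta(U^\e+\varphi)|\le\bar\kappa,\qquad|F'(D^2(U^\e+\varphi))|\le\bar\kappa.$$
Hence the function
$$
\psi_1:=U^\e+\varphi+\left\{\begin{array}{ll}\bar\kappa(4\e s+s^2)&\hbox{ if }0\le s\le\e,\\-3\bar\kappa\omega_\e(s)&\hbox{ if }s\le0\end{array}\right.
$$
is strict. For $s\ge0$ let $\psi_2:=U+\varphi+g(s)$. Here $g$ increases from $-2\bar\kappa\e^2$ to $7\bar\kappa\e^2$ on $[0,\e]$, is constant on $[\e,r/16]$, and decreases to $-b'$ at $r/8$. Since $\e/r\ge\sigma_1w^\beta$, we can take $|g''|\le C(K,w,\sigma_1)b'/r^2$. By \eqref{vertical}, $\psi_2$ is strict off the ball if $\Lambda_2$ is large.

We have $\psi_2<\psi_1$ at $s=0$ and $\psi_2>\psi_1$ at $s=\e$. So we may glue the two functions by taking their maximum in between. As $\bar\kappa\e^2\lesssim_w\sigma_1^\alpha b'$, for small $\sigma_1$ the result is below $f$ on the top and the sides of $(Q^*\setminus B_{cr}(x^0))\times(-\infty,r/8]$. Together with step 1, this gives $f\ge U+c'b'/2$ in $Q^\circ\times(-\infty,r/16]$. This is the claim for $j=J$, with $c_*:=cc'/200$.

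\medskip

3. Let $j<J$, $b:=b_j$ and $\sigma:=b/a_j$. By \eqref{bj}, $\sigma\le\sigma_0$. Take $\varphi$ from Lemma~\ref{lem:translate} if $j$ is good, and $\varphi:=\sigma\phi_Q$ otherwise. Off the cells of the children, $U$ is smooth and $|\Delta(U+\varphi)|\le C_1\kappa$, with $C_1=C_1(K,w)$. Let $\psi:=U+\varphi+g(s)$, where
$$
g:=\left\{\begin{array}{ll}M_1b(s^2/r^2-2s/r)+g_1(s)&\hbox{ if }s\ge0,\\-3C_1\kappa\omega_\e(s)&\hbox{ if }s\le0.\end{array}\right.
$$
Here $g_1$ is nondecreasing, with $g_1(0)=0$ and $g_1'(0)=2M_1b/r+4C_1\kappa\e$. By \eqref{bj} this slope is $\lesssim_wb/r$. We can therefore arrange that $g_1\le w^2b$, that $g_1$ is constant for $s\ge s_0r_{j+1}$, and that $|g_1''|\lesssim_wb/r^2$. Also $\kappa\e^2\lesssim_w\sigma_1b$ and $r_{j+1}\le w^2r$. So $|g|\lesssim w^2b$ for $s\le r_{j+1}$.

Let $\mathcal K$ be the union of the cells of the children, times $(-\infty,s_0r_{j+1}]$. Then $\psi$ is strict outside $\mathcal K$. For $s>s_0r_{j+1}$ this follows from \eqref{vertical} and $g''=2M_1b/r^2$. For $0<s\le s_0r_{j+1}$ it follows from \eqref{horizontal} and $|g''|\lesssim_w\sigma\kappa$. Both cases use that $\Lambda_2$ is large. For $s\le0$ it follows from the choice of $g$. Moreover $\psi\le U$ on the top and the sides.

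\medskip

4. Let $I:=\inf(f-\psi)$, and let $Q'$ be a child. There are a vector $h$ and an affine function $\ell$ with
$$|\psi-U(\cdot+\sigma h)-\ell|\le b_{j+1}/4\quad\hbox{in }\Theta_{Q'}(\Box_1)\times(-\infty,r_{j+1}].$$
For good $j$ this is Lemma~\ref{lem:translate}, since $w^{2-2\delta}b=w^\delta b_{j+1}$. Otherwise we take $h=0$, since $\varphi$ oscillates by $O(wb)$ on this set.

Thus the admissible function $f-\ell-I+b_{j+1}/4$ lies above $U(\cdot+\sigma h)$ there. For small $\sigma_0$, the shift by $\sigma h$ moves points by less than $1/10$ in the chart of $Q'$. So the induction hypothesis applies to the translate of this function, and it gives $f-\psi\ge I+b_{j+1}/2$ over the cell of $Q'$ for $s\le s_0r_{j+1}$.

This holds on all of $\mathcal K$. Hence $I$ equals the infimum over the top and the sides, which is nonnegative. Finally $\psi\ge U+(2-O(w))b$ in $Q^\circ\times(-\infty,s_0r]$.
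\end{proof}

\subsection{The proof of Theorem~\ref{thm:lower}}

Let $f=e^{N\Phi}v$, and let $\mathcal E$ be the supremum of $|v-U|$ over $\bar\Omega\times[1,2]$. In this proof constants are independent of $N$.

We first extend the bound below the face $\{s=0\}$. Let $\chi(x,t)\ge0$ be smooth, zero on $B_\rho\times[3/2,2]$, and equal to one where $|x|=2\rho$ or $t=1$. In $B_{2\rho}\times(-\infty,0]\times[1,2]$ we compare $f$ with
$$U^\e\pm\big(\mathcal E+C\e^{1+\alpha}+C\chi+C\e^{\alpha-1}\omega_\e+\eta|s|\big).$$
These are a supersolution and a subsolution of $f_t=\cL f$, and by Lemma~\ref{lem:basic}(a) they enclose $f$ on the parabolic boundary. Letting $\eta\to0$, we get
$$|f-U|\le\mathcal E':=\mathcal E+C\e^{1+\alpha}\quad\hbox{in }B_\rho\times(-\infty,1]\times[3/2,2].$$

Next we remove the time variable. Let $\hat f:=\min_{3/2\le t\le2}\big[f+64\mathcal E'(t-7/4)^2\big]$. The minimum is attained at interior times. Therefore $F_0(D^2\hat f)\le32\mathcal E'$ for $0<s<1$ and $\cL\hat f\le32\mathcal E'$ for $s<0$. By Lemma~\ref{lem:basic}(b), no strict function touches $\hat f$ from below at $s=0$.

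Add to $\hat f$ the $C^1$ function which equals $-16\mathcal E'(s^2+4\e s)$ for $s\ge0$ and $64\mathcal E'\omega_\e$ for $s\le0$. The sum is admissible and lies within $C\mathcal E'$ of $U$. After adding $C\mathcal E'$, we apply Lemma~\ref{lem:growth} to a box of level $1$ and obtain $b_1\le2C\mathcal E'$.

By \eqref{bj}, $b_1\ge c\e^{1+\alpha-\alpha'}$, which is much larger than $\e^{1+\alpha}$. Hence for large $N$
$$\mathcal E\ge c\,\e^{1+\alpha-\alpha'}=cN^{-1/6-O(K^{-1/2})},$$
and it remains to take $K$ large. Only the equation for $1\le t\le2$ was used. So the same proof applies to the operator $F(\cdot,\cdot,2)$ with $f_0=U$, for which $U$ is a stationary solution. \hfill$\Box$

\appendix
\section{Appendix: Differences of Hessians}

Here we prove Lemma~\ref{lem:cone}. The {\it depth} of a point is the largest $l\le J$ such that it lies in a support of level $l$. A point of depth $l$ lies in a core of each earlier level. The case $J=0$ is trivial, since $U_0$ is pluriharmonic in $B_\rho$.

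In steps 1--4 we assume that $x=\Theta_P(\xi)$ is in the core of a box $P$ of level $j<J$, type $i$ and label $\mu$, and that $x$ and $y$ have depth at most $j+1$. Level $j+1$ is only estimated from above, so the factor $c$ plays no role. If $y=\Theta_{P'}(\xi')$ is in the support of a box $P'$ of level $j$ with label $\mu'$, let
$$\cR_0:=|\xi-\xi'|+|\mu-\mu'|.$$
Otherwise let $\cR_0:=1$. We write $M_l:=D^2U_l(x)-D^2U_l(y)$.

On $Z_i$ every chart of level $l$ acts as multiplication by the scalar $L_l|_{Z_i}$. So the Hessian of $U_l$ on $Z_i$ is $O(h_l)$, where $h_l:=a_l(L_l|_{Z_i})^{-2}$. From the definitions, $h_l\le w^{1/2}h_{l+1}$ if $l\not\equiv j$ mod $K$, while
$$\varrho:=\frac{h_{j+1}}{h_j}=\frac{a_{j+1}}{w^2a_j}=\left\{\begin{array}{ll}w^{1+3\delta}&\hbox{ if }i<K,\\w^{58}&\hbox{ if }i=K.\end{array}\right.$$
We call the pair {\it far} if $\cR_0\ge w^{-2\delta}\varrho$, and {\it near} otherwise.

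\medskip

1. {\it Far pairs.} We restrict $M$ to $Z_i$. By Lemma~\ref{lem:profile}, $M_j$ takes values of both signs of size $\gtrsim h_j\min(1,\cR_0)\ge w^{-2\delta}h_{j+1}$. Level $j+1$ contributes $O(h_{j+1})$. By \eqref{crude}, the levels $l\le j-K$ contribute at most $w^{K/2-O(1)}h_j\le h_{j+1}$.

Consider $j-K<l<j$. If $P'$ exists, both points are in cores of level $l$, where the Hessian of $U_l$ vanishes on $Z_i$. If not, then $\cR_0=1$ and these levels contribute $O(w^{1/2}h_j)$. In either case $M_j$ dominates, so
\begin{equation}\label{far}
\lambda_{\max}(\pm M)\gtrsim_w\kappa_j\gtrsim_w|M|.
\end{equation}

\medskip

2. {\it Near pairs: the levels up to $j$.} Now $|\xi'|<2\rho$. Let $l_0$ be the last level at which the digits of $P$ and $P'$ differ, with $l_0=-\infty$ if $P=P'$. By \eqref{labels}, $l_0<j-5K$. The matrices $T_Q$ are reset once in each period. So the charts of the ancestors of $P$ and $P'$ at each level $l\ge l_0+K$ differ by one and the same translation. Their labels differ by $\theta^{l-j}(\mu-\mu')$. For $l<l_0+K$, \eqref{labels} gives $1\le\theta^{l-j-K-1}\cR_0$. We use \eqref{crude} for third derivatives in the first case, and for second derivatives in the second. This yields
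\begin{equation}\label{old}
|M_l|\le w^{-O(1)}\theta^{l-j-K-1}\kappa_l\cR_0\le w^{(j-l)/4-O(1)}\kappa_j\cR_0\quad\hbox{for all }l\le j.
\end{equation}

\medskip

3. {\it Near pairs: level $j+1$.} Choose a digit $\bn$, not necessarily that of a child, whose chart $Q$ in $P$ has $x\in Q^*$. Define $\hat\xi$ and $\hat\xi'$ by $\Theta_Q(\hat\xi)=x$ and $\Theta_Q(\hat\xi')=\Theta_P(\xi')$. Their components in $Y_i\oplus Y_{i+1}$ differ by at most $w^\delta$. So only children whose digits agree with $\bn$ on $Y_i\oplus Y_{i+1}$ are relevant, and their charts are lattice shifts of $\Theta_Q$.

Hence $U_{j+1}=a_{j+1}\mathcal G(\Theta_Q^{-1}(\cdot),\mu)$ near $x$. Near $y$ it is the translate of the same expression with $\mu'$. Here $\mathcal G$ is a sum of disjointly supported lattice shifts of $G_{i+1}$, so $\|\mathcal G\|_{C^3}\lesssim1$. With \eqref{old}, this shows $|M|\lesssim_w\kappa_j\cR_0$. Put
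$$
\cR:=\cR_0+\gamma|(\xi-\xi')_{X_i^\perp}|\ \hbox{ if }i<K,\qquad\cR:=\cR_0\ \hbox{ if }i=K,
$$
$$
\mathsf d:=|\hat\xi-\hat\xi'|+\gamma|(\hat\xi-\hat\xi')_{Y_{i+1}}|+|\mu-\mu'|.
$$
We claim that
\begin{equation}\label{child}
\mathsf d\lesssim w^\delta\cR/\varrho.
\end{equation}
If $i=K$, inverting \eqref{transition} gives $\mathsf d\lesssim w^{-56}\cR$, which suffices. If $i<K$, then $z=\xi+\gamma q_i(\xi-y_0)$ and $|\xi_{Y_i}-y_0|\lesssim w$, and likewise for $\xi'$. So $|z-z'|\lesssim\cR$ and $|(z-z')_{X_i^\perp}|\lesssim\cR/\gamma$. Now $S_i\ge w^{2+\delta}$, and $S_i=w$ on $X_i\oplus Y_{i+1}$. Therefore $\mathsf d\lesssim(w^{-1}+w^{-2-\delta}\gamma^{-1})\cR\lesssim w^{-1-2\delta}\cR$, which is \eqref{child}.

\medskip

4. {\it Near pairs: the test directions.} We test $M$ on $\tau=T_Q\eta$, where $\eta$ is a unit vector in $Z_i$ or, if $i<K$, in $Y_i$. We first find $\eta_\pm$ with
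\begin{equation}\label{main}
\pm M_j(\tau_\pm,\tau_\pm)\gtrsim w^2a_j\cR=a_{j+1}\cR/\varrho.
\end{equation}
If $\cR_0\ge\cR/2$, this is Lemma~\ref{lem:profile}. Otherwise $i<K$, and we take $\eta\in Y_i$. Write $q[\cdot,\cdot]:=D^2q_i$. Along $\tau/w$, the first two derivatives of $\xi=\Theta_P^{-1}(x)$ are
$$\dot\xi=\eta-\gamma q[\xi-y_0,\eta],\qquad\ddot\xi=-\gamma q[\eta,\eta].$$
Neither has a component in $Z_i$. So the second derivative of $U_j/a_j$ along $\tau/w$ is the real part of
$$B_i(\dot\xi,\dot\xi)+B_i(\xi,\ddot\xi)+\sum_{a\notin Z_i'}\mathsf z_a(\xi)\ddot\xi_a.$$
The difference of these expressions at $\xi$ and at $\xi'$ is
$$-\gamma D^2\mathsf c_i(\xi-\xi')(\eta,\eta)+O\big((\gamma^2w+\gamma\rho)|(\xi-\xi')_{Y_i\oplus Z_i}|\big).$$
Since $\gamma w=w^\delta$ and $\rho$ are small, \eqref{cubic} gives \eqref{main}.

The other levels are negligible in these directions. Along $\tau$ the coordinate $\hat\xi$ moves with constant velocity $\eta$. So level $j+1$ contributes $O(a_{j+1}\mathsf d)$, which is small by \eqref{child}. The levels $l\le j-K$ contribute at most $w^{K/4-O(1)}a_j\cR$, by \eqref{old}. Let $j-K<l<j$, with type $i'\ne i$. The two ancestors of level $l$ have the same matrix $T$, and $T^{-1}\tau\in Y_i\oplus Z_i\oplus X$ has no component in $Y_{i'}\oplus Z_{i'}$. So $D^2U_l(\tau,\tau)=a_l\re B_{i'}(T^{-1}\tau,T^{-1}\tau)$ at both points, and $M_l(\tau,\tau)=0$. We conclude that
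\begin{equation}\label{near}
\pm M(\tau_\pm,\tau_\pm)\gtrsim a_{j+1}\cR/\varrho,\qquad\lambda_{\max}(\pm M)\gtrsim_w\kappa_j\cR\gtrsim_w|M|.
\end{equation}

\medskip

5. {\it Proof of (a) and (b).} Apply the above with the deeper point in the role of $x$, and with $j+1$ equal to its depth (or $j=0$ if both depths are zero). Since \eqref{far} and \eqref{near} hold with both signs, (a) follows.

In (b) the deeper point is $y$, and $j+1\ge l$. For a far pair we use \eqref{far}. For a near pair we let $Q$ be the box whose support contains $y$. Then $\mathsf d\ge1/4$, since otherwise the other point would lie in a cell of level $j+1$, and hence in one of level $l$. So $\cR\gtrsim_w1$ by \eqref{child}, and \eqref{near} gives (b).

\medskip

6. {\it Proof of (c).} The point $x$ is in no cell of level $l+1$, and $\hat\xi=\Theta_Q^{-1}(x)$ is outside $B_{\rho/4}$. If $|M|\gtrsim_w\kappa_l$, the claim follows from (a) for small $\sigma_0$. By (b) and \eqref{far}, we may thus assume that $y$ has depth at most $l$ and that the pair is near, with $j=l-1$ and $P$ the parent of $Q$. We use the given $Q$ in step 3, and write $H:=\sigma D^2\phi_Q(x)$.

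Suppose first that $\cR/\varrho\ge w^{-\delta/2}\sigma$. Since $|H(\tau_+,\tau_+)|\lesssim\sigma a_l$, \eqref{near} gives $(M+H)(\tau_+,\tau_+)\gtrsim a_l\cR/\varrho$. This implies the claim.

Otherwise $|M|\lesssim_w\sigma\kappa_l$, and $\mathsf d\lesssim w^{\delta/2}\sigma$ by \eqref{child}. We take the trace of $M+H$ in the complex frame $D\Theta_Q(\hat\xi)$. Such a trace sees only the Levi form, which transforms as a tensor under holomorphic maps. The levels up to $j$ are pluriharmonic near both points, so they contribute zero. The matrix $H$ contributes $\sigma a_l\Delta\phi(\hat\xi)\ge\sigma a_l$. Finally
$$D\Theta_Q(\hat\xi')^{-1}D\Theta_Q(\hat\xi)=I+\gamma Dq_{i+1}(\hat\xi-\hat\xi')=I+O(\mathsf d),$$
so level $l$ contributes $O(a_l\mathsf d)$. The trace is therefore at least $\sigma a_l/2$, and $\lambda_{\max}(M+H)\gtrsim_w\sigma\kappa_l\gtrsim_w|M|$. \hfill$\Box$

\end{document}
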